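\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\begin{document}

\title[Positive energy of interacting Pais-Uhlenbeck oscillator]
{Positive energy and Lagrangian interactions of Pais-Uhlenbeck oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a Lagrange anchor connects a positive integral of motion
with time translation for the Pais-Uhlenbeck oscillator of order $2n$
with a Lagrangian vertex $U(B(d/dt)x)$. Arbitrary field-dependent
anchors are allowed. If the leading power of $U$ is even, this happens
exactly when the frequencies are distinct and $B$ annihilates all the
modes of one sign of energy. This gives nonlinear Lagrangian models
of every order with bounded motion and a quantum ground state. For
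odd leading power and generic frequencies, a positive energy exists to
all orders of perturbation theory only in one family of fourth-order
models. For the conformal potential we find it in closed form.
\end{abstract}

\maketitle

\section*{Introduction}

The Noether energy of a non-singular higher-derivative system has no
lower bound, but it need not be the only generator of the time
evolution. The free Pais-Uhlenbeck (PU) oscillator \cite{PU} with
distinct frequencies also has positive Hamiltonians \cite{BK,DS}.
Kaparulin and Lyakhovich \cite{KL} described them, for any order $2n$,
by an $n$-parameter family of Lagrange anchors that connect positive
integrals with time translation.

Much less is known in the presence of interaction. The stable vertices
of \cite{KLS14,AKL,KLN} are non-Lagrangian. For Lagrangian potentials,
the alternative Poisson tensors of the free fourth- and sixth-order
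models were found to be lost \cite{FFT4,FFT6}, and this has been taken
to rule out a positive formulation \cite{Turner}. The closest work is
that of Felski and Fring \cite{FF}. They classified the
position-dependent interactions of two oscillators that admit a second
\emph{constant} Poisson tensor, and obtained fourth-order Lagrangians
from them. These results leave open whether a field-dependent bracket
can restore positivity, and which Lagrangian vertices retain it at
arbitrary order.

Here we study both questions for the vertices $U(Bx)$, where $B$ is a
constant-coefficient differential operator of order at most $n$. The
potentials correspond to $B=1$. When the leading power of $U$ is even,
we obtain a necessary and sufficient condition, valid for all orders,
all frequencies and all smooth time-independent anchors. When the
condition holds, the construction of \cite{KL} extends exactly to the
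nonlinear Lagrangian theory. When the leading power is odd, we solve
the problem to all orders of perturbation theory for almost all
frequencies. We also give an exact example showing that a nonlinear
potential can be compatible with a positive Hamiltonian.

Section \ref{s1} introduces the normal modes and the integrals of the
interacting model. In Section \ref{s2} we construct its Lagrange
anchors and prove the criterion for even vertices. Odd vertices are
treated in Section \ref{s3}, the conformal potential in Section
\ref{s4}, and coinciding frequencies in Section \ref{s5}.

\section{Conservation laws of the interacting PU oscillator}\label{s1}

Let $n\geq2$ and $D=d/dt$. The model is defined by the Lagrangian
\begin{equation}\label{L}
L=\frac12\,xTx+U(y)\,,\qquad T=\prod_{i=1}^n(D^2+\omega_i^2)\,,\qquad
y=B(D)x\,,
\end{equation}
where $B\neq0$ is a real polynomial of degree at most $n$. Until
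Section \ref{s5} we take $0<\omega_1<\dots<\omega_n$; the frequencies
may be commensurate. The function $U$ is smooth, with Taylor series
$$
U\sim\sum_{l\geq k}\frac{u_l}{l!}\,y^l\,,\qquad k\geq3\,,\qquad u_k\neq0\,.
$$
We call the vertex even or odd according to the parity of $k$. No
parity is required of $U$ itself. In particular, every such $U$ with
an extremum at zero gives an even vertex. With $B^*=B(-D)$, the
equation of motion is
\begin{equation}\label{E}
E\equiv Tx+B^*U'(y)=0\,.
\end{equation}

The number $\Delta_i=\prod_{j\neq i}(\omega_j^2-\omega_i^2)$ has the
sign $\sigma_i=(-1)^{i-1}$. Partial fractions give
\begin{equation}\label{pf}
\frac{B(s)B(-s)}{T(s)}=\gamma+\sum_{i=1}^n\frac{\sigma_ic_i^2}{s^2+\omega_i^2}\,,
\qquad c_i=\frac{|B(\ii\omega_i)|}{\sqrt{|\Delta_i|}}\,,
\end{equation}
where $\gamma$ is the coefficient of $s^{2n}$ in $B(s)B(-s)$. The
coefficient of $x^{(2n)}$ in (\ref{E}) is $1+\gamma U''(y)$. We
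restrict $y$ to the interval around zero on which it is positive, and
define there
\begin{equation}\label{W}
\eta=y+\gamma U'(y)\,,\qquad W(\eta)=U(y)+\frac\gamma2\,U'(y)^2\,.
\end{equation}
Then $W'(\eta)=U'(y)$, and $W$ has the same leading Taylor term as $U$.

We claim that a diffeomorphism of the space of initial data, fixing
the origin, takes (\ref{E}) to the canonical system with the
Hamiltonian
\begin{equation}\label{H}
H=\sum_{i=1}^n\sigma_iI_i+W(\eta)\,,\qquad
I_i=\frac12(p_i^2+\omega_i^2q_i^2)\,,\qquad \eta=\sum_{i=1}^nc_iq_i\,.
\end{equation}
This is a nonlinear version of the mode decomposition of \cite{PU}.

To prove it, write $F^{[\lambda]}=(F(D)-F(\lambda))/(D-\lambda)$ for a
polynomial $F$, and let $\lambda$ run over the roots $\pm\ii\omega_i$
of $T$. The functions of the initial data
\begin{equation}\label{zeta}
\zeta_\lambda=T^{[\lambda]}x+(B^*)^{[\lambda]}U'(y)
\end{equation}
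satisfy identically
\begin{equation}\label{dzeta}
\dot\zeta_\lambda=\lambda\zeta_\lambda-B(-\lambda)W'(\eta)+E\,.
\end{equation}
For $\deg F\leq2n-1$, Lagrange interpolation gives
$\sum_\lambda F(\lambda)T^{[\lambda]}/T'(\lambda)=F(D)$, and
$\sum_\lambda F(\lambda)/T'(\lambda)$ is the coefficient of $s^{2n-1}$
in $F(s)$. As $(B^*)^{[\lambda]}$ has degree at most $n-1$ in
$\lambda$, we obtain
\begin{equation}\label{inv}
x=\sum_\lambda\frac{\zeta_\lambda}{T'(\lambda)}\,,\qquad
\dot x=\sum_\lambda\frac{\lambda\zeta_\lambda}{T'(\lambda)}\,,\qquad
\eta=\sum_\lambda\frac{B(\lambda)\zeta_\lambda}{T'(\lambda)}\,.
\end{equation}
Hence, for $E=0$, (\ref{dzeta}) is a closed first-order system.

Conversely, take a solution of this system with
$\zeta_{\bar\lambda}=\bar\zeta_\lambda$, define $x$ and $\eta$ by
(\ref{inv}), and put $f=W'(\eta)$. For any polynomial $F$ we have
$F(D)\zeta_\lambda=F(\lambda)\zeta_\lambda-B(-\lambda)F^{[\lambda]}f$.
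Divide by $T'(\lambda)$ and sum over $\lambda$. The choice $F=B$ gives
$Bx=\eta-\gamma f$, so that $f=U'(Bx)$. The choice $F=T$ gives
$Tx=-B^*f$. Thus $x$ solves (\ref{E}). The differences
$\delta_\lambda$ between the given $\zeta_\lambda$ and those computed
from $x$ by (\ref{zeta}) obey $\dot\delta_\lambda=\lambda\delta_\lambda$
and $\sum_\lambda\delta_\lambda/T'(\lambda)=0$, so they vanish. The two
smooth maps of initial data are therefore inverse to each other.

Finally, write $B(\ii\omega_i)=e^{\ii\theta_i}|B(\ii\omega_i)|$ and set
$$
e^{\ii\theta_i}\zeta_{\ii\omega_i}=\sqrt{|\Delta_i|}\,(p_i+\ii\sigma_i\omega_iq_i)\,.
$$
Since $T'(\ii\omega_i)=2\ii\omega_i\Delta_i$, we get
$\eta=\sum_i c_iq_i$ and
\begin{equation}\label{X}
\dot q_i=\sigma_ip_i\,,\qquad \dot p_i=-\sigma_i\omega_i^2q_i-c_iW'(\eta)\,.
\end{equation}
These are the Hamilton equations of (\ref{H}). Off shell,
(\ref{dzeta}) and (\ref{inv}) give $dH/dt=\dot xE$, so $H$ is the
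Noether integral of time translation.

Let $\F=\{i: B(\ii\omega_i)=0\}=\{i:c_i=0\}$ be the set of free modes.
It has at most $n/2$ elements. For $i\in\F$ we factor
$T=(D^2+\omega_i^2)T_i$ and $B=(D^2+\omega_i^2)B_i$. Then
\begin{equation}\label{xi}
E=(D^2+\omega_i^2)\xi_i\,,\qquad \xi_i=T_ix+B_i^*U'(y)\,,\qquad
\sigma_iI_i=\frac{\dot\xi_i^2+\omega_i^2\xi_i^2}{2\Delta_i}\,,
\end{equation}
the last equality following from
$\zeta_{\ii\omega_i}=\dot\xi_i+\ii\omega_i\xi_i$. Linearizing
$\xi_i/\Delta_i$, we obtain deformations of the projectors of \cite{KL}:
\begin{equation}\label{P}
\PP_i=\frac1{\Delta_i}\Big(T_i+B_i^*\,U''(y)\,B\Big)\,,\quad i\in\F\,,\qquad
\PP_0=1-\sum_{i\in\F}\PP_i\,.
\end{equation}
As $\PP_i\dot x=\dot\xi_i/\Delta_i$, the model has the family of
integrals
\begin{equation}\label{K}
K=\alpha_0\Big(H-\sum_{i\in\F}\sigma_iI_i\Big)+\sum_{i\in\F}\alpha_i\sigma_iI_i\,,
\end{equation}
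whose characteristics $Q$ are given by
\begin{equation}\label{Q}
\frac{dK}{dt}=QE\,,\qquad Q=\Big(\alpha_0\PP_0+\sum_{i\in\F}\alpha_i\PP_i\Big)\dot x\,.
\end{equation}

\section{The Lagrange anchor for the interacting PU oscillator}\label{s2}

A Lagrange anchor for (\ref{E}) is a differential operator $V$ such
that $JV=V^*J^*$ on shell, where $J=J^*=T+B^*U''(y)B$ is the
linearization of $E$. It sends a characteristic $Q$ to the symmetry
$V(Q)$ \cite{KazLS,KLS10}. For a first-order system $\dot z=X(z)$, a
time-independent anchor amounts to a bivector field $\pi(z)$ with
$\Lie_X\pi=0$. It sends an integral $K$ to the symmetry $\pi\,dK$, and
it is integrable when $\pi$ is a Poisson tensor \cite{KazLS,KLS13}.

We take the first-order description as the definition. We say that
the model has a \emph{positive energy} if near $z=0$ there are smooth
$\pi$ and $K$ such that
\begin{equation}\label{def}
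\Lie_X\pi=0\,,\qquad \pi\,dK=X\,,\qquad K\ \text{has a local minimum at}\ 0\,.
\end{equation}
The linearization $X'(0)=\pi(0)K''(0)$ is invertible, so (\ref{def})
implies $K''(0)>0$. A \emph{formal positive energy} is a solution of
the two equations in formal power series with $dK(0)=0$ and
$K''(0)>0$. The Taylor series of a positive energy is a formal one. We
ask for a minimum because a lower bound alone is no restriction: the
canonical bivector multiplied by $e^{-H}$ always connects $e^H$ with
time translation. Our non-existence results do not assume the Jacobi
identity, while all the positive energies we construct satisfy it.

Denote by $T_{\rm odd}$ and $T_{\rm even}$ the products of the factors
$D^2+\omega_i^2$ over odd and even $i$. Our main result is the
following.

\medskip\noindent\textbf{(A)} \emph{For an even vertex, the model
(\ref{L}) has a positive energy if and only if $B$ is divisible by
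$T_{\rm even}$ or by $T_{\rm odd}$. Otherwise it does not even have a
formal positive energy.}
\medskip

We begin with existence. For arbitrary constants $\beta$, consider
\begin{equation}\label{V}
V=\beta_0\PP_0+\sum_{i\in\F}\beta_i\PP_i\,.
\end{equation}
By (\ref{xi}), $J=\Delta_i(D^2+\omega_i^2)\PP_i$ for $i\in\F$. Since
$J=J^*$, this gives
$$
J\PP_i=\Delta_i\PP_i^*(D^2+\omega_i^2)\PP_i=\PP_i^*J\,,
$$
so (\ref{V}) is a Lagrange anchor. Identify solutions $\delta x$ of
$J\delta x=0$ with tangent vectors to the phase space. Then
$\PP_i\delta x=\delta\xi_i/\Delta_i$ is the contribution of
$\lambda=\pm\ii\omega_i$ to the variation of the first sum in
(\ref{inv}). Thus $\PP_i$ acts as the coordinate projection onto the
plane $(q_i,p_i)$. The anchor (\ref{V}) therefore corresponds to the
Poisson tensor
\begin{equation}\label{pi0}
\sum_{i=1}^n\beta_i\,\partial_{q_i}\wedge\partial_{p_i}
\end{equation}
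with $\beta_i=\beta_0$ for $i\notin\F$. For $\beta=1/\alpha$ it sends
the characteristic (\ref{Q}) to $\dot x$ on shell.

If $B$ is divisible by $T_{\rm even}$ or $T_{\rm odd}$, all modes
outside $\F$ have the same sign $\sigma_i=\epsilon$. Taking
$\alpha_0=\beta_0=\epsilon$ and $\alpha_i=\beta_i=\sigma_i$, we get
\begin{equation}\label{Kplus}
K=\sum_{i=1}^nI_i+\epsilon W(\eta)\,,\qquad
\pi=\sum_{i=1}^n\sigma_i\,\partial_{q_i}\wedge\partial_{p_i}\,.
\end{equation}
One also sees directly that this pair generates (\ref{X}). Since
$W=O(\eta^3)$, it satisfies (\ref{def}), whatever the parity of $k$.

To prove necessity we use the Birkhoff normal form \cite{AKN}. Let
$H^{(2)}=\sum_i\sigma_iI_i$. There is a formal canonical
transformation, tangent to the identity, that brings $H$ to the form
$H^{(2)}+Z$ with $\{H^{(2)},Z\}=0$. The homogeneous parts $Z_l$ vanish
for $l<k$, and $Z_k=u_k\langle\eta^k\rangle/k!$, where
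$\langle\cdot\rangle$ is the time average along the free flow.

Let $\pi$ be any formal invariant bivector. Its value $\pi(0)$ is
unchanged by the normalization and is invariant under the free flow.
The eigenvalues $\pm\ii\omega_i$ of $X'(0)$ are simple, and two of them
add up to zero only when they belong to the same mode. Hence $\pi(0)$
has the form (\ref{pi0}) with some constants $\beta_i$. We claim that,
if $Z$ has no terms of degree less than $N$, where $N\geq3$, then
\begin{equation}\label{split}
(\beta_i-\beta_j)\frac{\partial^2Z_N}{\partial v\,\partial v'}=0\qquad
\text{for}\quad v\in\{q_i,p_i\}\,,\quad v'\in\{q_j,p_j\}\,.
\end{equation}

The argument is the one used for symmetries and integrals of normal
forms \cite{Walcher}. Write $\Lie_X=\mathcal S+\mathcal N$, where
$\mathcal S$ and $\mathcal N$ are the Lie derivatives along the
Hamiltonian fields of $H^{(2)}$ and $Z$. They commute. On bivectors
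truncated at any finite degree, $\mathcal S$ is diagonalizable over
$\mathbb C$, and $\mathcal N$ is nilpotent because it raises the
degree. So $\mathcal S+\mathcal N$ is invertible on every eigenspace of
$\mathcal S$ with a nonzero eigenvalue. It follows that
$\mathcal S\pi=0$, and hence $\mathcal N\pi=0$. The lowest term of the
last equation is $\Lie_Y\pi(0)=0$, where $Y$ is the Hamiltonian field
of $Z_N$. In components,
$$
\pi^{cb}(0)\,\partial_cY^a+\pi^{ac}(0)\,\partial_cY^b=0\,.
$$
Taking for $a$ and $b$ the variables conjugate to $v$ and $v'$, we
obtain (\ref{split}).

Now let $k$ be even. The coordinates
$\psi_i=q_i-\ii\sigma_ip_i/\omega_i$ evolve freely as
$e^{\ii\omega_it}\psi_i$, and $\eta=\frac12\sum_ic_i(\psi_i+\bar\psi_i)$.
If $i\neq j$ and $c_ic_j\neq0$, the monomial
$|\psi_i|^2|\psi_j|^{k-2}$ occurs in $\eta^k$ with a positive
coefficient. Averaging only deletes monomials, and it keeps this one.
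By (\ref{split}) with $N=k$,
\begin{equation}\label{equal}
\beta_i=\beta_j\qquad\text{for all}\quad i,j\notin\F\,.
\end{equation}
Thus a free anchor of \cite{KL} extends to the interacting theory if
and only if it is the free limit of one of the anchors (\ref{V}).

For a formal positive energy, the linear part of $\pi\,dK=X$ shows
that the quadratic part of $K$ is $\sum_i\sigma_iI_i/\beta_i$.
Therefore
\begin{equation}\label{sign}
\sigma_i\beta_i>0\,,\qquad i=1,\dots,n\,.
\end{equation}
By (\ref{equal}) and (\ref{sign}), all indices outside $\F$ have the
same parity. This is the divisibility condition, and (A) is proved.

In particular, no anchor gives a positive energy to the oscillator
with the vertex $x^4$, $\dot x^4$ or $\ddot x^4$, for any order, any
frequencies and either sign of the coupling. On the other hand, the
admissible vertices include globally stable ones.

\medskip\noindent\textbf{(B)} \emph{Let $B=T_{\rm even}$, and let
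$U\geq0$ be smooth on $\mathbb R$. If $n$ is even, assume also that
$\inf U''>-1$. Then (\ref{Kplus}), with $\epsilon=1$, is a Hamiltonian
formulation of (\ref{E}) on the whole of $\mathbb R^{2n}$. Every
solution exists for all time and is bounded together with its
derivatives. The quantized Hamiltonian is positive and essentially
self-adjoint, with discrete spectrum and a unique ground state.}
\medskip

Indeed, $\gamma=0$ for odd $n$ and $\gamma=1$ for even $n$. In both
cases $y\mapsto\eta$ is a diffeomorphism of $\mathbb R$, and $W\geq0$.
So $(q,p)$ are global coordinates and $K\geq\sum_iI_i$. The level sets
of $K$ are compact, which proves the classical assertions. The bracket
(\ref{Kplus}) is represented by
$\hat p_i=-\ii\hbar\sigma_i\partial_{q_i}$, so that
$$
\hat K=\frac12\sum_{i=1}^n\Big(-\hbar^2\partial_{q_i}^2+\omega_i^2q_i^2\Big)
+W\Big(\sum_{i=1}^nc_iq_i\Big)\,.
$$
A Schr\"odinger operator whose potential is continuous, non-negative
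and tends to infinity is essentially self-adjoint on $C_0^\infty$, has
compact resolvent, and has a simple lowest eigenvalue
\cite[Theorems X.28, XIII.67, XIII.47]{RS}. This proves (B).

Statement (B) covers the polynomial Lagrangians
$\frac12xTx+g(T_{\rm even}x)^4$, $g>0$, of every order. For $n=2$ they
give separable systems of the kind found in \cite{FF}. For $n\geq3$
they couple $\lceil n/2\rceil$ modes to each other; the first example
is $\frac12xTx+g(\ddot x+\omega_2^2x)^4$ with $n=3$.

An even vertex cannot be removed by any change of phase-space variables
near the origin. Otherwise $X$ would commute with a vector field whose
lowest term is the Euler field $z^a\partial_a$. The argument leading to
(\ref{split}) would then show that the Hamiltonian field of $Z_k$
commutes with the Euler field, so $Z_k=0$. But $Z_k$ contains
$|\psi_i|^k$ for every $i\notin\F$.

\section{The case of odd vertices}\label{s3}

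For odd $k$ the average $\langle\eta^k\rangle$ usually vanishes, and
the second order of perturbation theory is needed. Fix $B$, and call
the frequencies \emph{generic} if they are algebraically independent
over the field generated by the coefficients of $B$. Almost all
frequencies are generic. Put
\begin{equation}\label{G}
G(\nu)=\sum_{i=1}^n\frac{\sigma_ic_i^2}{\omega_i^2-\nu^2}
=\frac{B(\ii\nu)B(-\ii\nu)}{\prod_i(\omega_i^2-\nu^2)}-\gamma\,,
\end{equation}
$$
\kappa_{ij}=G(0)+G(\omega_i+\omega_j)+G(\omega_i-\omega_j)\,.
$$

\medskip\noindent\textbf{(C)} \emph{For generic frequencies, the model
(\ref{L}) has a formal positive energy if and only if}
\begin{equation}\label{tuned}
n=2\,,\qquad k=3\,,\qquad u_4=(\kappa_{12}+3\gamma)\,u_3^2\,.
\end{equation}
\emph{In this case $u_5,u_6,\dots$ are arbitrary, and $\pi$ can be
chosen to satisfy the Jacobi identity.}
\medskip

Generic frequencies are rationally independent, so $Z$ is a series in
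$I_1,\dots,I_n$. Also, all $c_i$ are nonzero, so even $k$ is excluded
by (A). Let $k=2m+1$, and let $W_l=w_l\eta^l/l!$ be the Taylor terms of
$W$. Brackets of two terms of degree at least $k$ have degree at least
$2k-2=4m$. The normalization therefore gives
$$
Z_l=\langle W_l\rangle\quad(l<4m)\,,\qquad
Z_{4m}=\langle W_{4m}\rangle+\frac12\big\langle\{W_k,\chi\}\big\rangle\,,
$$
where $\chi$ solves $\{\chi,H^{(2)}\}=W_k$. In terms of the free
evolution $\eta(t)$,
$$
\chi=-\lim_{\varepsilon\to+0}\int_0^\infty e^{-\varepsilon t}W_k(\eta(t))\,dt\,,\qquad
\{\eta(0),\eta(t)\}=\sum_i\sigma_ic_i^2\,\frac{\sin\omega_it}{\omega_i}\,.
$$
Write $c_i\psi_i/2=a_ie^{\ii\varphi_i}$, so that $a_i^2$ is a positive
multiple of $I_i$, and expand
$$
\eta^{2m}=\Big(\sum_ia_i(e^{\ii\varphi_i}+e^{-\ii\varphi_i})\Big)^{2m}
=\sum_{l\in\mathbb Z^n}C_l(a)\,e^{\ii l\cdot\varphi}\,.
$$
Here $C_l=C_{-l}$, and only vectors $l$ with even sum of components
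occur. The regularized integral of $\cos(\nu t)\sin(\omega t)/\omega$
over $t>0$ equals $1/(\omega^2-\nu^2)$, and
$\langle\eta^{4m}\rangle=\sum_lC_l^2$. Hence
\begin{equation}\label{Z}
Z_{4m}=\frac{w_k^2}{2((2m)!)^2}\sum_lC_l(a)^2\big(\mu-G(l\cdot\omega)\big)\,,\qquad
\mu=\frac{2((2m)!)^2\,w_{4m}}{(4m)!\,w_k^2}\,.
\end{equation}

Suppose that a formal positive energy exists. Then
$\beta_1\neq\beta_2$ by (\ref{sign}). If some $w_l$ with even $l<4m$
were nonzero, the first of them would contradict (\ref{split}), just as
in Section \ref{s2}. So $Z$ has no terms below degree $4m$, and by
(\ref{split}) no monomial of $Z_{4m}$ contains two modes with indices
of opposite parity.

First let $m\geq2$. Set $a_i=0$ for $i>2$. For $l=(l_1,l_2)$, let
$N_{l,d}$ be the coefficient of $a_1^{4m-2d}a_2^{2d}$ in $C_l^2$. It is
a non-negative integer, and it vanishes for $|l_2|>d$. The monomials
with $d=1$ and $d=3$ contain both modes, so
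$$
\Phi_1=\Phi_3=\mu\,,\qquad\text{where}\quad
\Phi_d=\frac{\sum_lN_{l,d}\,G(l\cdot\omega)}{\sum_lN_{l,d}}\,.
$$
By genericity, $\Phi_1=\Phi_3$ must be an identity between rational
functions of $\omega$. We show that it is not, by comparing their
poles on the hyperplane
$$
h\cdot\omega=0\,,\qquad h=(2m-3,-4,0,\dots,0)\,.
$$
By the second expression in (\ref{G}), $G(l\cdot\omega)$ can have a
pole there only if $l\pm e_j$ is proportional to $h$ for some basis
vector $e_j$. The vector $h$ is primitive, and $l\pm e_j\neq0$ by
parity, so the factor is a nonzero integer. For $|l_2|\leq3$ this
leaves only $l=\pm(2m-3,-3)$. Thus $\Phi_1$ has no pole on the
hyperplane. The two remaining vectors contribute equally to $\Phi_3$,
with $N_{l,3}=\binom{2m}{3}^2>0$. On the hyperplane
$l\cdot\omega=\pm\omega_2$, and the numerator
$B(\ii\omega_2)B(-\ii\omega_2)$ does not vanish identically. So
$\Phi_3$ has a pole, and $m\geq2$ is impossible.

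For $m=1$ the nonzero coefficients are $C_0=2\sum_ia_i^2$,
$C_{\pm2e_i}=a_i^2$ and $C_{\pm e_i\pm e_j}=2a_ia_j$, $i\neq j$. Formula
(\ref{Z}) becomes
\begin{equation}\label{Z4}
Z_4=\frac14\sum_i(w_4-\kappa_{ii}w_3^2)\,a_i^4+\sum_{i<j}(w_4-\kappa_{ij}w_3^2)\,a_i^2a_j^2\,.
\end{equation}
If $n\geq3$, we need $\kappa_{12}=\kappa_{23}=w_4/w_3^2$. This fails
for generic frequencies, because $\kappa_{12}$ has a pole on
$\omega_2=2\omega_1$ and $\kappa_{23}$ has none. Hence $n=2$ and
$w_4=\kappa_{12}w_3^2$. By (\ref{W}), $w_3=u_3$ and
$w_4=u_4-3\gamma u_3^2$, which gives (\ref{tuned}).

Conversely, assume (\ref{tuned}). Denote the normal form by
$f(I_1,I_2)$ and its partial derivatives by subscripts. Then
$f_i(0)=\sigma_i$ and $f_{12}(0)=0$. Moreover
$f_{11}(0)f_{22}(0)\neq0$ by (\ref{Z4}) and genericity, since
$\kappa_{12}-\kappa_{11}$ has a pole on $\omega_1=2\omega_2$ and
$\kappa_{12}-\kappa_{22}$ has one on $\omega_2=2\omega_1$. We look for
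a symplectic form
$$
\Omega=d\Theta\,,\qquad
\Theta=\frac12\sum_{i=1}^2g_i(I_1,I_2)\,(q_i\,dp_i-p_i\,dq_i)\,,\qquad g_i(0)=\sigma_i\,.
$$
Near a regular torus, invariant forms of this kind were described by
Bogoyavlenskij \cite{Bog}. Here they must also be regular at the
equilibrium.

The Hamiltonian field $X_i$ of $I_i$ preserves $\Theta$, and
$\Theta(X_i)=-A_i$, where $A_i=g_iI_i$. Hence $\iota_{X_i}\Omega=dA_i$
and $\iota_X\Omega=f_1\,dA_1+f_2\,dA_2$. The last form is closed if
and only if
\begin{equation}\label{closed}
f_{11}\,\partial_2A_1-f_{22}\,\partial_1A_2+f_{12}\,(\partial_2A_2-\partial_1A_1)=0\,,
\end{equation}
where $\partial_i=\partial/\partial I_i$. For $A_i=\sigma_iI_i$ the
left-hand side has no constant term. Suppose that it starts at degree
$d\geq1$ in $I$. Adding terms $\delta A_i$ of degree $d+1$ leaves the
lower degrees unchanged and changes the part of degree $d$ by
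$$
f_{11}(0)\,\partial_2\delta A_1-f_{22}(0)\,\partial_1\delta A_2\,.
$$
A monomial $I_1^jI_2^{d-j}$ with $j\geq1$ is removed by
$\delta A_1\propto I_1^jI_2^{d-j+1}$, and $I_2^d$ is removed by
$\delta A_2\propto I_1I_2^d$. These corrections keep $A_i$ divisible by
$I_i$. By induction (\ref{closed}) is solved to all orders. Then
$\iota_X\Omega=dK$ with $K=I_1+I_2+\dots$, and the Poisson tensor
inverse to $\Omega$ gives a formal positive energy. This proves (C).

For a potential, $B=1$, the last condition in (\ref{tuned}) reads
\begin{equation}\label{pot}
u_4=\frac{4\omega_1^4-27\omega_1^2\omega_2^2+4\omega_2^4}
{\omega_1^2\omega_2^2\,(4\omega_1^2-\omega_2^2)(\omega_1^2-4\omega_2^2)}\;u_3^2\,.
\end{equation}

\section{The case of conformal potential}\label{s4}

Statement (C) says nothing about convergence. We now give a nonlinear
potential for which the positive energy is exact. Consider
\begin{equation}\label{conf}
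(D^2+1)(D^2+9)\phi=9\,\phi^{-5/3}\,,\qquad \phi>0\,.
\end{equation}
This is the conformally invariant PU oscillator \cite{AGGM} with its
conformal potential, cf.\ \cite{Bar}. For $x=\phi-1$ it has the form
(\ref{E}) with
$$
B=1\,,\qquad \omega_1^2=4\,,\qquad\omega_2^2=6\,,\qquad U'(x)=9-15x-9(1+x)^{-5/3}\,.
$$
Neither mode is free. The frequencies are not generic, but $u_3=-40$
and $u_4=440/3=\frac{11}{120}u_3^2$ satisfy (\ref{pot}).

Introduce the coordinates $\rho,\dot\rho,r,s$ on the phase space by
$$
\phi=\rho^3\,,\qquad r=\rho^3(\ddot\rho+\rho)\,,\qquad s=\rho^2\dot r\,,
$$
and let $M$ be the open set where $r>0$ and $6r-2r^3-s^2>0$. It
contains the equilibrium $\rho=r=1$, $\dot\rho=s=0$.

\medskip\noindent\textbf{(D)} \emph{The set $M$ is invariant, and every
solution in $M$ is bounded. On $M$, equation (\ref{conf}) is Hamiltonian
with respect to an analytic nondegenerate Poisson bracket, with an
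analytic Hamiltonian $K\geq0$ that vanishes only at the equilibrium.}
\medskip

Differentiating with $\ddot\rho=-\rho+r\rho^{-3}$, we find
\begin{align*}
\ddot\phi&=6\rho\dot\rho^2-3\rho^3+3r\rho^{-1}\,,\\
\dddot\phi&=6\dot\rho^3-21\rho^2\dot\rho+9r\dot\rho\rho^{-2}+3s\rho^{-3}\,,\\
\phi^{(4)}&=-60\rho\dot\rho^2+21\rho^3-30r\rho^{-1}+9r^2\rho^{-5}+3\dot s\rho^{-3}\,.
\end{align*}
Thus (\ref{conf}) is equivalent to $\rho^2\dot s=3(1-r^2)$. It follows
that
$$
\ell^2=\frac14(6r-2r^3-s^2)=1-\frac12(r-1)^2(r+2)-\frac{s^2}4
$$
is conserved. This expression is not positive at $r=0$, so $M$ is
invariant. On $M$ we take $0<\ell\leq1$.

Put $R=\rho\sqrt r$ and $P=\dot R$. For any function $g(t)$ we have
$(D^2+1)(\rho g)=\rho^{-3}\big((\rho^2D)^2g+rg\big)$. With $g=\sqrt r$,
the equations on $M$ become
$$
\dot R=P\,,\quad \dot P=-R+\frac{\ell^2}{R^3}\,,\quad
\dot r=\frac{rs}{R^2}\,,\quad \dot s=\frac{3r(1-r^2)}{R^2}\,.
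$$
They are generated by
$$
\mathcal H=\frac12\Big(P^2+R^2+\frac{\ell^2}{R^2}\Big)\,,\qquad
\{R,P\}=1\,,\qquad\{r,s\}=-4r\,,
$$
the other brackets being zero. This is the separation into radial and
angular parts familiar from conformal mechanics \cite{HKLN}. The common
level sets of $\mathcal H$ and $\ell$ in $M$ are compact, so all
solutions in $M$ are bounded.

Next we use the classical Holstein-Primakoff variables \cite{HP}
$$
a=\frac{R^2-\mathcal H}{\sqrt{\mathcal H+\ell}}\,,\qquad
b=\frac{RP}{\sqrt{\mathcal H+\ell}}\,.
$$
They are analytic on $M$ and satisfy
$$
a^2+b^2=\mathcal H-\ell\,,\qquad\dot a=2b\,,\qquad\{a,\ell\}=\{b,\ell\}=0\,.
$$
Therefore $2b=\{a,\mathcal H\}=2b\{a,b\}$. Since $b\neq0$ on a dense
set, $\{a,b\}=1$. Define
\begin{equation}\label{new}
\begin{gathered}
\{f,g\}'=2\{f,a\}\{g,b\}-2\{f,b\}\{g,a\}-\{f,g\}\,,\\
K=a^2+b^2+1-\ell\,.
\end{gathered}
\end{equation}
Near any point, complete $(a,b)$ to Darboux coordinates
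$(a,b,\tilde a,\tilde b)$. The new bracket has the tensor
$\partial_a\wedge\partial_b-\partial_{\tilde a}\wedge\partial_{\tilde b}$,
so it is Poisson and nondegenerate. The function $\ell$ depends only on
$\tilde a$ and $\tilde b$. Hence
$$
\{f,K\}'=\{f,a^2+b^2\}+\{f,\ell\}=\{f,\mathcal H\}=\dot f\,.
$$
Finally, $K\geq0$, with equality only if $\mathcal H=\ell=1$, that is,
for $r=R=1$ and $s=P=0$. This proves (D).

\section{The case of resonance}\label{s5}

Let two of the frequencies in (\ref{L}) coincide. For the free
fourth-order oscillator and field-independent anchors, a positive
energy was excluded in \cite{KL}; see \cite{Kap} for other linear
models. The conclusion holds for every order, every smooth anchor and
every nonlinear vertex, for an elementary reason.

In the coordinates $x,\dot x,\dots,x^{(2n-1)}$, the linearization
$X'(0)$ is the companion matrix of $T$. It is invertible, and it is not
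diagonalizable when $T$ has a multiple root. If (\ref{def}) held, then
$X'(0)=\pi(0)K''(0)$ would be skew-symmetric with respect to the scalar
product $K''(0)$, and hence diagonalizable. So distinct frequencies are
necessary, and (A) settles the even vertices for all positive
frequencies. This agrees with \cite{KLN}, where a resonant model is
stabilized around a different equilibrium.

\section*{Conclusion}

For an even vertex $U(Bx)$, the PU oscillator has a positive energy
exactly when its frequencies are distinct and all the modes of one sign
remain free. Field-dependent anchors do not enlarge this class. The
class contains nonlinear Lagrangian models of every order that are
globally stable, classically and quantum mechanically. For odd vertices
field dependence does matter. At generic frequencies it yields the
family (\ref{tuned}) to all orders, and for the conformal potential it
yields the exact positive Hamiltonian (\ref{new}).

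We have not classified the odd vertices at non-generic frequencies, and
we do not know when the series of Section \ref{s3} converge. Our
negative results concern positive generators of time translation; they
do not assert that the motion is unbounded.

\begin{thebibliography}{99}

\bibitem{PU} A. Pais and G.E. Uhlenbeck, \emph{On field theories with
non-localized action}, Phys. Rev. \textbf{79} (1950), 145.

\bibitem{BK} K. Bolonek and P. Kosi\'nski, \emph{Hamiltonian structures
for Pais-Uhlenbeck oscillator}, Acta Phys. Polon. B \textbf{36} (2005),
2115.

\bibitem{DS} E.V. Damaskinsky and M.A. Sokolov, \emph{Remarks on
quantization of Pais-Uhlenbeck oscillators}, J. Phys. A \textbf{39}
(2006), 10499.

\bibitem{KL} D.S. Kaparulin and S.L. Lyakhovich, \emph{Energy and
stability of Pais-Uhlenbeck oscillator}, arXiv:1506.07422.

\bibitem{KLS14} D.S. Kaparulin, S.L. Lyakhovich and A.A. Sharapov,
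\emph{Classical and quantum stability of higher-derivative dynamics},
arXiv:1407.8481.

\bibitem{AKL} V.A. Abakumova, D.S. Kaparulin and S.L. Lyakhovich,
\emph{Stable interactions in higher derivative field theories of derived
type}, arXiv:1811.10019.

\bibitem{KLN} D.S. Kaparulin, S.L. Lyakhovich and O.D. Nosyrev,
\emph{Resonance and stability of higher derivative theories of derived
type}, arXiv:2003.10860.

\bibitem{FFT4} A. Felski, A. Fring and B. Turner, \emph{Lie symmetries
and ghost-free representations of the Pais-Uhlenbeck model},
arXiv:2505.07869.

\bibitem{FFT6} A. Felski, A. Fring and B. Turner,
\emph{Three-dimensional ghost-free representations of the Pais-Uhlenbeck
model from Tri-Hamiltonians}, arXiv:2509.13925.

\bibitem{Turner} B. Turner, \emph{Bi-Hamiltonian structures and
equivalent representations of the Pais-Uhlenbeck model},
arXiv:2509.26477.

\bibitem{FF} A. Felski and A. Fring, \emph{Bi-Hamiltonian deformations
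of the Pais-Uhlenbeck model}, arXiv:2612.07191.

\bibitem{KazLS} P.O. Kazinski, S.L. Lyakhovich and A.A. Sharapov,
\emph{Lagrange structure and quantization}, JHEP \textbf{07} (2005), 076.

\bibitem{KLS10} D.S. Kaparulin, S.L. Lyakhovich and A.A. Sharapov,
\emph{Rigid symmetries and conservation laws in non-Lagrangian field
theory}, J. Math. Phys. \textbf{51} (2010), 082902.

\bibitem{KLS13} D.S. Kaparulin, S.L. Lyakhovich and A.A. Sharapov,
\emph{BRST analysis of general mechanical systems}, J. Geom. Phys.
\textbf{74} (2013), 164.

\bibitem{AKN} V.I. Arnold, V.V. Kozlov and A.I. Neishtadt,
\emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd
ed., Springer, 2006.

\bibitem{Walcher} S. Walcher, \emph{On differential equations in normal
form}, Math. Ann. \textbf{291} (1991), 293.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics}, vols. II and IV, Academic Press, 1975 and 1978.

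\bibitem{Bog} O.I. Bogoyavlenskij, \emph{Theory of tensor invariants of
integrable Hamiltonian systems. I. Incompatible Poisson structures},
Commun. Math. Phys. \textbf{180} (1996), 529.

\bibitem{AGGM} K. Andrzejewski, A. Galajinsky, J. Gonera and I.
Masterov, \emph{Conformal Newton-Hooke symmetry of Pais-Uhlenbeck
oscillator}, arXiv:1402.1297.

\bibitem{Bar} O. Baranovsky, \emph{Higher-derivative generalization of
conformal mechanics}, arXiv:1704.04880.

\bibitem{HKLN} T. Hakobyan, S. Krivonos, O. Lechtenfeld and A.
Nersessian, \emph{Hidden symmetries of integrable conformal mechanical
systems}, Phys. Lett. A \textbf{374} (2010), 801.

\bibitem{HP} T. Holstein and H. Primakoff, \emph{Field dependence of the
intrinsic domain magnetization of a ferromagnet}, Phys. Rev.
\textbf{58} (1940), 1098.

\bibitem{Kap} D.S. Kaparulin, \emph{Conservation laws and stability of
field theories of derived type}, arXiv:1907.03068.

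\end{thebibliography}

\end{document}
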